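\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\abar}{\overline a}
\newcommand{\Nt}{\widetilde N}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{Smooth densities for jump processes on manifolds:\\ a proof by repeated approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Picard and Savona proved that a nondegenerate equation on a manifold, driven by a L\'evy process with a possibly atomic L\'evy measure, has a solution with smooth law, and they estimated the density in small time. A short proof of this theorem is given, without Malliavin calculus. One step of an Euler approximation shows that the transition kernel is smooth up to a small error in total variation, and $n$ consecutive steps raise this error to the power $n$. The conditions on the drift which were required for indices $\alpha\le1$ are not needed.
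\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $d$, let $\Lambda$ be a L\'evy process in $\R^m$ with no Gaussian component, and let $X$ solve
\begin{equation}\label{eqx}
X_{t+\dd t}=a(X_t,\dd\Lambda_t)+b(X_t)\,\dd t,\qquad X_0=x_0 .
\end{equation}
Suppose that the small jumps of $\Lambda$ scale like those of an $\alpha$-stable process and move $X$ in every direction, and that $X$ cannot reach a compact set in one jump from arbitrarily far away. The main theorem of Picard and Savona \cite[Theorem~2]{PS13} states that $X_t$ then has a $C^\infty$ density, whose derivatives of order $j$ are locally $O(t^{-(d+j)/\alpha})$. Our purpose is to give a simpler proof of this theorem.

Two families of methods are relevant. The first one is the calculus of variations for jump processes, which goes back to \cite{Bi83}. For singular L\'evy measures one uses the finite difference calculus of Picard \cite{P96}; see \cite{K19} for a systematic account, which includes manifolds. The proof in \cite{PS13} belongs to this family. It starts from the density estimates on $\R^d$ of \cite{P97} and from their off-diagonal version \cite{PS00}. These are transferred to killed processes, which are then glued along excursions, first for small jumps and a second time for big ones.

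The second family compares the law with simpler ones. Fournier and Printems \cite{FP10} obtained absolute continuity by freezing the coefficients on a short final interval. In the form given to it in \cite{DF13,DR14} (see also \cite{R18}), this argument yields a small amount of Besov regularity. Bally and Caramellino showed how to deduce regularity from a balance between the accuracy of smooth approximations and the growth of their derivatives \cite{BC17}. In \cite{BC19}, the work closest in strategy to the present one, they combine this principle with a Lindeberg expansion and with propagation of regularity. The application outlined there, to jump equations on $\R^d$, replaces the small jumps by a Brownian motion and uses the Malliavin calculus of the latter.

We show that the frozen coefficient estimate is already sufficient. It gives a decomposition $P_h=G+R$ of the transition kernel, where $G$ is smooth and $R$ has small total variation. If $M$ is compact, we write
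\[
P_{nh}=R^n+\sum_{k=0}^{n-1}R^k\,G\,P_{(n-1-k)h}.
\]
Since the semigroup propagates smoothness, the sum is as smooth as $G$, up to a constant depending on $n$, whereas the error is now $\|R\|^n$. For large $n$, interpolation gives any prescribed number of derivatives, with the right power of $t$. Localisation is easy in this scheme, because we may discard any event of probability $O(h^n)$, such as leaving a chart by small jumps or arriving from far away. No killed density and no off-diagonal density estimate is needed.

Besides It\^o calculus for Lipschitz equations, we quote only the classical theorem on stochastic flows in $\R^d$, which involves no nondegeneracy. The construction of the solution and the estimates by nested cutoff functions follow the elementary Lemmas~1 and~5 of \cite{PS13}, and are proved again here. The theorem is stated in Section~\ref{result} and proved in Section~\ref{proofs}.

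\section{The smoothness result}\label{result}

We describe in turn the state space, the noise and the equation, in the notation of \cite{PS13}, and then state the theorem.

\subsection{The manifold}

The manifold $M$ is $C^\infty$, Hausdorff and second countable; it need not be compact or connected. We add to it a cemetery point $\infty$, which is the point at infinity if $M$ is not compact and is isolated otherwise. Functions vanish at $\infty$, and laws are restricted to $M$.

Fix a smooth measure $\dd x$ with positive density. Let $\MM^\ell(M)$ be the space of signed measures with a $C^\ell$ density. Its topology is given by the seminorms $|\nu|_{K,\ell}$, the $C^\ell$ norms of the density on compact sets $K$. Other choices of $\dd x$, or of the metric used to measure derivatives, give equivalent seminorms. The subspace of measures carried by $K$ is denoted by $\MM^\ell_K$.

We write $\|\nu\|=|\nu|(M)$ and $\|\nu\|_K=|\nu|(K)$. For a signed kernel $H(x,\dd y)$, the quantities $\|H\|$ and $\|H\|_K$ are the suprema over $x\in M$ of those of $H(x,\cdot)$. Kernels act on measures from the right, and
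\[
\|HH'\|_K\le\|H\|\,\|H'\|_K .
\]
For functions $f$ and $g$, the kernel $fHg$ is $f(x)H(x,\dd y)g(y)$.

\subsection{The L\'evy process}

Let $\mu$ be the L\'evy measure of $\Lambda$, let $N$ be the Poisson measure of its jumps and let $\Nt$ be the compensated measure. For some $\kappa\in\R^m$,
\[
\Lambda_t=\kappa t+\int_0^t\!\!\int_{\{|\lambda|\le1\}}\lambda\,\Nt(\dd s,\dd\lambda)+\int_0^t\!\!\int_{\{|\lambda|>1\}}\lambda\,N(\dd s,\dd\lambda).
\]

\begin{assumption}\label{aslevy}
For some $\alpha\in(0,2)$ and $C\ge1$, and for all $u\in\R^m$ and $0<\rho\le1$,
\[
C^{-1}\rho^{2-\alpha}|u|^2\le\int_{\{|\lambda|\le\rho\}}\langle\lambda,u\rangle^2\mu(\dd\lambda)\le C\rho^{2-\alpha}|u|^2 .
\]
\end{assumption}

The shell $\{\rho/2<|\lambda|\le\rho\}$ then has mass $O(\rho^{-\alpha})$. Summing over dyadic shells, and using $|\lambda|\le|\lambda|^{\alpha/2}$ for the second inequality, we get for $0<\rho\le1$ and $\gamma>\alpha$
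\begin{equation}\label{moments}
\mu\{|\lambda|>\rho\}\le C\rho^{-\alpha},\qquad
\int_{\{\rho<|\lambda|\le1\}}|\lambda|\,\mu(\dd\lambda)\le C\rho^{-\alpha/2},\qquad
\int_{\{|\lambda|\le1\}}|\lambda|^\gamma\mu(\dd\lambda)<\infty .
\end{equation}

\subsection{The equation}

The coefficients are a vector field $b$ and a measurable map $a:M\times\R^m\to M\cup\{\infty\}$ with $a(x,0)=x$. Let $\abar(x):\R^m\to T_xM$ be the differential of $a(x,\cdot)$ at $0$. A solution of \eqref{eqx} is an adapted c\`adl\`ag process in $M\cup\{\infty\}$ which stays at $\infty$ once $X_t$ or $X_{t-}$ is there, and which satisfies
\begin{equation}\label{ito}
\begin{split}
f(X_t)={}&f(x_0)+\int_0^t(Df\,\abar)(X_{s-})\,\dd\Lambda_s+\int_0^t(Df\,b)(X_s)\,\dd s\\
&+\sum_{0<s\le t}\Bigl(f\bigl(a(X_{s-},\Delta\Lambda_s)\bigr)-f(X_{s-})-(Df\,\abar)(X_{s-})\Delta\Lambda_s\Bigr)
\end{split}
\end{equation}
for every smooth $f$, up to and including the exit time from any compact set. The corresponding generator is
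\[
\LL f(x)=Df(x)\bigl(b(x)+\abar(x)\kappa\bigr)+\int\Bigl(f(a(x,\lambda))-f(x)-Df(x)\abar(x)\lambda\,1_{\{|\lambda|\le1\}}\Bigr)\mu(\dd\lambda).
\]
The jumps of $\Lambda$ greater than $\eps$ act through the bounded kernel
\[
J_\eps(x,F)=\mu\{\lambda;\ |\lambda|>\eps,\ a(x,\lambda)\in F\},\qquad F\subset M .
\]

\begin{assumption}\label{ascoeff}
\begin{enumerate}
\item For each compact $K$ and each $\ell$, the map $\nu\mapsto\nu J_\eps$ is continuous from $\MM^\ell_K$ to $\MM^\ell(M)$ for all sufficiently small $\eps$.
\item The fields $b$ and $\abar$ are $C^\infty$. For each compact $K$ there are $\eps>0$ and $\gamma\in(\alpha\vee1,2]$ such that, for $\mu$-almost every $|\lambda|\le\eps$, the map $a(\cdot,\lambda)$ is $C^\infty$ on $K$ and
\[
\bigl|D^j\bigl(f(a(x,\lambda))-f(x)-Df(x)\abar(x)\lambda\bigr)\bigr|\le C_{f,j,K}|\lambda|^\gamma
\]
for $x\in K$, $j\ge0$ and smooth $f$. Derivatives are taken in $x$.
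\item For each $x$, the map $\abar(x)$ is onto $T_xM$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{asjump}
For each relatively compact open set $U$, the set of points $x$ such that $\mu\{\lambda;\ a(x,\lambda)\in U\}>0$ is relatively compact.
\end{assumption}

\subsection{The result}

\begin{theorem}\label{mainth}
Under Assumptions \ref{aslevy} and \ref{ascoeff}, equation \eqref{eqx} has a unique solution for each $x_0\in M$, and the law of $X_t$ is absolutely continuous for $t>0$. If Assumption \ref{asjump} also holds, this law has a $C^\infty$ density $x\mapsto p(t,x_0,x)$, and for each $j\ge0$ and each compact $K$,
\begin{equation}\label{djp}
|D^jp(t,x_0,x)|\le C_{j,K}\,(t\wedge1)^{-(d+j)/\alpha},\qquad t>0,\quad x_0\in M,\quad x\in K .
\end{equation}
\end{theorem}

This contains Theorem~2 of \cite{PS13}. That theorem assumes in addition that $b=0$ and $\Lambda$ is a pure jump process when $\alpha<1$, and that $\int_{\{\rho\le|\lambda|\le1\}}\lambda\,\mu(\dd\lambda)$ stays bounded as $\rho\downarrow0$ when $\alpha=1$. Below, all values of $\alpha$ are treated together.

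\section{Proof of Theorem \ref{mainth}}\label{proofs}

We first replace the equation in a chart by an equation on $\R^d$ with small jumps, for which we prove one approximation estimate and one propagation estimate. We then return to $M$ and iterate. Constants $C$ may depend on the charts and on the threshold $\eps$, which does not tend to $0$; they never depend on the time or on the starting point.

\subsection{Construction of the solution}\label{construction}

A chart will be an open subset of $M$ identified with the whole of $\R^d$ by a diffeomorphism, and $B_r$ will be its open ball of centre $0$ and radius $r$. Fix a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $B_2$ and with support in $B_3$. The map $\pi(y)=\chi(y)y$ is the identity on $\overline B_2$, takes its values in $B_3$ and has bounded derivatives.

The second part of Assumption \ref{ascoeff}, applied to a function equal to $1$ on $B_3$ and supported in $B_4$, shows that $a(B_3,\lambda)\subset B_4$ for small $\lambda$. Here and below, a $\mu$-null set of values of $\lambda$ is ignored. For $y\in\R^d$ we can thus put
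\[
c(y,\lambda)=a(\pi(y),\lambda)-\pi(y),\qquad\sigma(y)=\abar(\pi(y)).
\]
The same assumption, applied to functions equal to the coordinates on $B_4$, gives
\[
|D^j(c(y,\lambda)-\sigma(y)\lambda)|\le C_j|\lambda|^\gamma .
\]
Moreover $|\sigma(y)^*u|\ge C^{-1}|u|$ by surjectivity and compactness, and
\[
\langle c(y,\lambda),u\rangle^2\ge\tfrac12\langle\lambda,\sigma(y)^*u\rangle^2-C|\lambda|^{2\gamma}|u|^2 .
\]
Since $\gamma>1$, it follows that for any small enough $\eps\le1$ we have
\begin{gather}
|D^jc(y,\lambda)|\le C_j|\lambda|,\qquad|Dc(y,\lambda)|\le1/2\qquad(|\lambda|\le\eps,\ j\ge0),\label{cbound}\\
\int_{\{|\lambda|\le\rho\}}\langle c(y,\lambda),u\rangle^2\mu(\dd\lambda)\ge C^{-1}\rho^{2-\alpha}|u|^2\qquad(\rho\le\eps),\label{nondeg}
\end{gather}
uniformly in $y\in\R^d$. For such an $\eps$, consider on $\R^d$ the Lipschitz equation
\begin{equation}\label{eqy}
\dd Y_t=\beta(Y_t)\,\dd t+\int_{\{|\lambda|\le\eps\}}c(Y_{t-},\lambda)\,\Nt(\dd t,\dd\lambda),
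\end{equation}
where
\[
\beta(y)=b(\pi(y))+\sigma(y)\Bigl(\kappa-\int_{\{\eps<|\lambda|\le1\}}\lambda\,\mu(\dd\lambda)\Bigr)+\int_{\{|\lambda|\le\eps\}}\bigl(c(y,\lambda)-\sigma(y)\lambda\bigr)\mu(\dd\lambda).
\]
By \eqref{moments}, $\beta$ and its derivatives are bounded. Let $\Pi_t$ be the transition kernel of $Y$, and let $\tau$ be the exit time of $Y$ from $B_2$. Let $T$ be the time of the first jump of $\Lambda$ greater than $\eps$. It is exponential with parameter $\theta=\mu\{|\lambda|>\eps\}$, and $(T,\Delta\Lambda_T)$ is independent of $Y$.

Let $Y_0=x_0\in B_1$. Written for the coordinates, \eqref{ito} reduces to \eqref{eqy} until $X$ leaves $B_2$ or $T$ occurs. Hence any solution of \eqref{eqx} satisfies
\begin{equation}\label{xy}
X_t=Y_t\quad\text{for }t<\tau\wedge T,\qquad X_t=a(Y_{t-},\Delta\Lambda_t)\quad\text{for }t=\tau\wedge T .
\end{equation}
Conversely, by It\^o's formula, \eqref{xy} defines a solution up to time $\tau\wedge T$.

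\begin{lemma}\label{exit}
Let $n\ge1$. If $\eps$ is small enough, then $\PP_y[\tau\le s]\le Cs^n$ for $y\in B_1$ and $s\ge0$.
\end{lemma}

\begin{proof}
Put $w=1/(2n)$ and take $\eps$ so small that $|c|\le w$. For $0\le k\le n$, choose a smooth $f_k:\R^d\to[0,1]$ equal to $0$ for $|y|\le2-(2k+1)w$ and to $1$ for $|y|\ge2-2kw$. If $k<n$, then $f_k$ vanishes on $B_1$, and the generator $\LL_Y$ of $Y$ satisfies $|\LL_Yf_k|\le Cf_{k+1}$. Dynkin's formula gives
\[
\EE_yf_k(Y_{s\wedge\tau})\le C\int_0^s\EE_yf_{k+1}(Y_{u\wedge\tau})\,\dd u .
\]
After $n$ iterations, $\PP_y[\tau\le s]\le\EE_yf_0(Y_{s\wedge\tau})\le Cs^n$.
\end{proof}

\begin{lemma}\label{exist}
For each $x_0\in M$, equation \eqref{eqx} has exactly one solution.
\end{lemma}

\begin{proof}
Take a locally finite sequence of charts whose unit balls cover $M$. In each of them fix an $\eps$ for which Lemma \ref{exit} holds with $n=1$. Let $\zeta_0=0$. If $\zeta_k<\infty$ and $X_{\zeta_k}\in M$, select the first chart whose unit ball contains $X_{\zeta_k}$, and continue the solution by \eqref{xy} up to a stopping time $\zeta_{k+1}$. If $X_{\zeta_k}=\infty$, the process stays there. This determines the solution uniquely, unless the times $\zeta_k$ accumulate at a finite time $\zeta$.

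By Lemma \ref{exit} there are $u_i>0$ such that a step made in the $i$th chart lasts at least $u_i$ with conditional probability at least $1/2$. By the conditional Borel--Cantelli lemma, each chart is almost surely used only finitely many times on $\{\zeta<\infty\}$. Local finiteness then implies $X_{\zeta-}=\infty$, and the unique continuation is $X_t=\infty$ for $t\ge\zeta$.
\end{proof}

By uniqueness, $X$ is a strong Markov process. We denote by $P_t$ its transition kernel on $M$. From \eqref{xy} and Lemma \ref{exit},
\begin{equation}\label{onestep}
\|P_h(x,\cdot)-(\Pi_h\chi)(x,\cdot)\|\le2\,\PP_x[\tau\wedge T\le h]\le Ch,\qquad x\in B_1 .
\end{equation}

\subsection{The process with small jumps}

In this subsection we work on $\R^d$ with the solution of \eqref{eqy}. Fix a smooth probability density $\varphi$ with compact support, put $\varphi_r(y)=r^{-d}\varphi(y/r)$, and let
\[
\delta=\alpha^2/20 .
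\]
The value of $\delta$ is unimportant, but it matters that it depends neither on the chart nor on $\eps$.

The next lemma is a version of the estimate of Debussche and Fournier \cite{DF13}. As there, and in \cite{KK18}, the drift is dealt with by following a deterministic trajectory. The treatment of the frozen L\'evy process by splitting and scaling is standard, see for instance \cite{SSW12}.

\begin{lemma}\label{approx}
For $y\in\R^d$ and $0<h\le1$, the measure $\Pi_h(y,\cdot)$ is absolutely continuous. If $0<\eta\le1$ and $r=\eta h^{1/\alpha}$, then
\[
\|\Pi_h(y,\cdot)-\varphi_r*\Pi_h(y,\cdot)\|\le C\eta^\delta .
\]
\end{lemma}

\begin{proof}
Let $\psi_r=\varphi_{r/2}-\varphi_r$. We first prove that, for $r>0$ and $0<s^{1/\alpha}\le\rho\le\eps$,
\begin{equation}\label{three}
\sup_y\|\psi_r*\Pi_s(y,\cdot)\|_{L^1}\le C\Bigl(\frac s{\rho^\alpha}+\frac{\rho^{1+\alpha/2}}r+\frac r{s^{1/\alpha}}\Bigr).
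\end{equation}
The function to be estimated is $\EE_y\psi_r(\cdot-Y_s)$, and the three terms come from three operations.

\emph{Removing the jumps greater than $\rho$.} Outside an event of probability at most $Cs\rho^{-\alpha}$, the process $Y$ coincides on $[0,s]$ with the solution of
\[
\dd Y'_u=\beta_\rho(Y'_u)\,\dd u+\int_{\{|\lambda|\le\rho\}}c(Y'_{u-},\lambda)\,\Nt(\dd u,\dd\lambda),\qquad Y'_0=y,
\]
where $\beta_\rho=\beta-\int_{\{\rho<|\lambda|\le\eps\}}c(\cdot,\lambda)\mu(\dd\lambda)$. Since $\|\psi_r\|_{L^1}\le2$, replacing $Y_s$ by $Y'_s$ costs the first term of \eqref{three}.

\emph{Freezing the coefficient.} As $s\le\rho^\alpha$, we have by \eqref{moments}, \eqref{cbound} and Assumption \ref{aslevy}
\[
s\sup\bigl(|\beta_\rho|+|D\beta_\rho|\bigr)\le C\rho^{\alpha/2},\qquad s\int_{\{|\lambda|\le\rho\}}|\lambda|^2\mu(\dd\lambda)\le C\rho^2 .
\]
Let $z$ solve $\dot z=\beta_\rho(z)$ with $z_0=y$. The It\^o isometry and Gronwall's lemma give $\|Y'_u-z_u\|_{L^2(\PP)}\le C\rho$ for $u\le s$, and therefore $\|Y'_u-y\|_{L^2(\PP)}\le C\rho^{\alpha/2}$. Put
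\[
Z=\int_0^s\!\!\int_{\{|\lambda|\le\rho\}}c(y,\lambda)\,\Nt(\dd u,\dd\lambda).
\]
Then
\[
Y'_s-z_s-Z=\int_0^s\bigl(\beta_\rho(Y'_u)-\beta_\rho(z_u)\bigr)\dd u+\int_0^s\!\!\int_{\{|\lambda|\le\rho\}}\bigl(c(Y'_{u-},\lambda)-c(y,\lambda)\bigr)\Nt(\dd u,\dd\lambda),
\]
and each of the two integrals has $L^2(\PP)$ norm at most $C\rho^{1+\alpha/2}$. Since $\|D\psi_r\|_{L^1}\le C/r$, replacing $Y'_s$ by $z_s+Z$ costs the second term of \eqref{three}.

\emph{Smoothness of the frozen law.} Write $Z=s^{1/\alpha}W+Z'$, where $s^{1/\alpha}W$ is the contribution of $\{|\lambda|\le s^{1/\alpha}\}$ and $Z'$ is independent of $W$. With $w(\lambda)=s^{-1/\alpha}c(y,\lambda)$, the characteristic function of $W$ is $\ee^{-\Psi}$, where
\[
\Psi(\xi)=s\int_{\{|\lambda|\le s^{1/\alpha}\}}\bigl(1-\ee^{i\langle\xi,w(\lambda)\rangle}+i\langle\xi,w(\lambda)\rangle\bigr)\mu(\dd\lambda).
\]
On the domain of integration $|w|\le C_0$, and $s\int|w|^2\dd\mu\le C$. Hence $|D\Psi(\xi)|\le C|\xi|$, and the higher derivatives of $\Psi$ are bounded. For $|\xi|\ge1/C_0$, keep only the values $|\lambda|\le s^{1/\alpha}/(C_0|\xi|)$. They satisfy $|\langle\xi,w\rangle|\le1$, so that $1-\cos\langle\xi,w\rangle\ge\langle\xi,w\rangle^2/4$, and \eqref{nondeg} gives $\operatorname{Re}\Psi(\xi)\ge C^{-1}|\xi|^\alpha$. Thus $\ee^{-\Psi}$, and with it the density of $W$, stays in a bounded subset of the Schwartz space as $y$ and $s$ vary. It follows that $Z$ has a density $f$ with $\|Df\|_{L^1}\le Cs^{-1/\alpha}$. As $\psi_r$ has integral zero, $\|\psi_r*f\|_{L^1}\le Cr\|Df\|_{L^1}$, which is the third term of \eqref{three}.

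\emph{Choice of the parameters.} Now let $r=\eta h^{1/\alpha}$, and take
\[
q=\eta^{\alpha/10},\qquad s^{1/\alpha}=r/q,\qquad\rho=r/q^2 .
\]
Then $s\le h$, so the Markov property at time $h-s$ shows that \eqref{three} also bounds $\|\psi_r*\Pi_h(y,\cdot)\|_{L^1}$. Since $r\le\eta$, we have $\rho\le\eta^{3/5}$, which is at most $\eps$ for small $\eta$, and the three terms are at most $q^\alpha$, $q^{3-\alpha}$ and $q$. Each of these is at most $q^{\alpha/2}=\eta^\delta$. Therefore
\[
\|\psi_r*\Pi_h(y,\cdot)\|_{L^1}\le C\eta^\delta,
\]
an inequality which is trivial when $\eta$ is not small. Sum it over $\eta,\eta/2,\eta/4,\ldots$ The functions $\varphi_{2^{-k}r}*\Pi_h(y,\cdot)$ converge in $L^1$, their limit is a density of $\Pi_h(y,\cdot)$, and the stated bound follows.
\end{proof}

We can already prove the absolute continuity in Theorem \ref{mainth}. Let $F\subset M$ be a null set and let $K$ be compact. Cover $K$ by finitely many unit balls of charts. By \eqref{onestep} and Lemma \ref{approx}, $P_h(x,F)\le Ch$ for $x\in K$ and $0<h\le1$. Conditioning at time $t-h$ and letting $h\downarrow0$, we get
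\[
\PP_{x_0}[X_t\in F,\ X_u\in K\text{ for all }u\le t]=0 .
\]
On $\{X_t\in M\}$ the path up to time $t$ is relatively compact in $M$, so $P_t(x_0,F)=0$.

For the propagation of smoothness we use the theorem on stochastic flows (see \cite{FK85}, \cite[Section~3]{K04} and \cite[Chapter~3]{K19}), in the following form. \emph{If $\beta$ is bounded with bounded derivatives of all orders and $c$ satisfies \eqref{cbound}, then the solutions $Y_s(y)$ of \eqref{eqy} starting from $y$ have a version for which $y\mapsto Y_s(y)$ is almost surely a $C^\infty$ diffeomorphism of $\R^d$. Moreover, with $V_s=(DY_s)^{-1}$,}
\begin{equation}\label{flow}
\sup_{s\le1,\ y\in\R^d}\EE\bigl[|D^kY_s(y)|^p+|V_s(y)|^p\bigr]<\infty,\qquad k\ge1,\quad p\ge2 .
\end{equation}
These are the usual moment bounds for the linear equations satisfied by the derivatives and by $V$.

\begin{lemma}\label{propag}
If $\nu$ has a $C^\ell$ density $g$ supported in $B_1$ and $0\le s\le1$, then $\nu\Pi_s$ has a $C^\ell$ density, whose $C^\ell$ norm on $\R^d$ is at most $C\|g\|_{C^\ell}$.
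\end{lemma}

\begin{proof}
The measure $\nu\Pi_s$ is the expectation of the image of $\nu$ by $Y_s(\cdot)$, and this image has density $(g\,|\det V_s|)\circ Y_s^{-1}$. At the point $Y_s(y)$, its derivatives of order at most $\ell$ are linear combinations of those of $g$ at $y$. Up to sign, each coefficient $\Theta(y)$ is a polynomial in the entries of $V_s(y)$ and of finitely many $D^kY_s(y)$, and the same is true of $D\Theta(y)$. For $p>d$, Sobolev's inequality and \eqref{flow} give
\[
\EE\sup_{B_1}|\Theta|^p\le C\int_{B_1}\EE\bigl[|\Theta(y)|^p+|D\Theta(y)|^p\bigr]\dd y\le C .
\]
We conclude by differentiating under the expectation.
\end{proof}

\subsection{The process with big jumps}\label{big}

From now on Assumption \ref{asjump} is in force. It is used only in the next lemma.

\begin{lemma}\label{far}
Let $K$ be compact and $n\ge1$. There is a compact set $L\supset K$ such that $P_s(x,K)\le Cs^n$ for $x\notin L$ and $s\ge0$.
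\end{lemma}

\begin{proof}
If $f$ is smooth with compact support, then $\LL f$ is locally bounded by Assumption \ref{ascoeff}, and vanishes outside a compact set by Assumption \ref{asjump}. We can therefore choose successively smooth functions $f_0,\ldots,f_n:M\to[0,1]$ with compact supports, such that $f_0=1$ on $K$ and $|\LL f_k|\le Cf_{k+1}$. Let $L$ be the union of their supports. Apply Dynkin's formula up to the exit time from a compact set, and let this set increase to $M$. For $x\notin L$ and $k<n$ we obtain
\[
P_sf_k(x)\le C\int_0^sP_uf_{k+1}(x)\,\dd u ,
\]
and $n$ iterations give the result.
\end{proof}

Fix a compact set $K$ and integers $\ell\ge0$ and $n\ge1$. We make the following choices, in this order.
\begin{itemize}
\item The set $L$ is given by Lemma \ref{far}. We cover it by the unit balls $B_1^i$ of finitely many charts, and put $L'=\bigcup_i\overline B{}^i_3$.
\item The functions $\omega_i\ge0$ are smooth and supported in $B^i_1$, and their sum $\omega$ satisfies $\omega\le1$ on $M$ and $\omega=1$ on $L$.
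\item The number $\eps$ is small enough for \eqref{cbound}, \eqref{nondeg} and Lemma \ref{exit} to hold in each of these charts, and for $J=J_\eps$ to be continuous from $\MM^\ell_{L'}$ to $\MM^\ell(M)$.
\end{itemize}
Constants may depend on these choices. We write $\Pi^i$, $\chi_i$ and $\tau^i$ for the objects attached to the $i$th chart. Lemma \ref{far} implies
\begin{equation}\label{outside}
\|(1-\omega)P_s\|_K\le Cs^n .
\end{equation}
We now check that $P_s$ propagates smoothness, up to an error of the same order.

\begin{lemma}\label{global}
There are bounded kernels $S_s$, $0\le s\le1$, such that $\|P_s-S_s\|_K\le Cs^n$ and such that, for every finite measure $\nu\in\MM^\ell(M)$,
\begin{equation}\label{keep}
\nu S_s\in\MM^\ell_{L'},\qquad|\nu S_s|_{L',\ell}\le C|\nu|_{L',\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_s=\ee^{-\theta s}\sum_i\omega_i\Pi^i_s\chi_i$. Then $\|Q_s\|\le1$, and $Q_s$ has the property \eqref{keep} by Lemma \ref{propag}.

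Let $x\in B^i_1$ and $|f|\le1$. By the strong Markov property at the first big jump,
\[
P_sf(x)=\EE_x[f(X_s);\,T>s]+\EE_x\bigl[P_{s-T}f\bigl(a(X_{T-},\Delta\Lambda_T)\bigr);\,T\le s\bigr].
\]
On $\{\tau^i>s\}$, by \eqref{xy}, we may replace $X_s$ and $X_{T-}$ by $Y_s$ and $Y_{T-}$, and insert the factors $\chi_i(Y_s)$ and $\chi_i(Y_{T-})$, which equal $1$. Since $(T,\Delta\Lambda_T)$ is independent of $Y$, Lemma \ref{exit} gives
\[
\Bigl|P_sf(x)-\ee^{-\theta s}\Pi^i_s\chi_if(x)-\int_0^s\ee^{-\theta u}\Pi^i_u\chi_iJP_{s-u}f(x)\,\dd u\Bigr|\le2\,\PP_x[\tau^i\le s]\le Cs^n .
\]
Multiply by $\omega_i(x)$, sum over $i$, and use \eqref{outside} for the remaining part $(1-\omega)P_s$. We obtain
\begin{equation}\label{duhamel}
P_s=Q_s+\int_0^sQ_uJP_{s-u}\,\dd u+E_s,\qquad\|E_s\|_K\le Cs^n .
\end{equation}
Define $S^0_s=0$ and $S^{k+1}_s=Q_s+\int_0^sQ_uJS^k_{s-u}\,\dd u$. Since $\|Q_uJ\|\le\theta$, induction and \eqref{duhamel} give $\|P_s-S^k_s\|_K\le Cs^k$ for $k\le n$. For $\nu$ as in the statement, $\nu Q_u$ belongs to $\MM^\ell_{L'}$, so $\nu Q_uJ$ is a finite measure in $\MM^\ell(M)$, with $|\nu Q_uJ|_{L',\ell}\le C|\nu|_{L',\ell}$. By induction again, each $S^k_s$ satisfies \eqref{keep}. Take $S_s=S^n_s$.
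\end{proof}

\subsection{Iteration of the approximation}

We keep the choices of Section \ref{big}, and put $A=(1+1/\alpha)(d+\ell)$. In the next lemma, the error exponent grows with $n$ whereas $A$ does not depend on $n$.

\begin{lemma}\label{iterate}
For $x_0\in M$, $t>0$ and $0<\eta\le1$, there is a measure $\nu_\eta\in\MM^\ell(M)$ such that
\[
\|P_t(x_0,\cdot)-\nu_\eta\|_K\le C\eta^{\delta n},\qquad|\nu_\eta|_{K,\ell}\le C\eta^{-A}(t\wedge1)^{-(d+\ell)/\alpha}.
\]
\end{lemma}

\begin{proof}
Let $h=\eta(t\wedge1)/n$ and $r=\eta h^{1/\alpha}$, and define the kernels
\[
G(x,\dd y)=\sum_i\omega_i(x)\,\bigl(\varphi_r*\Pi^i_h(x,\cdot)\bigr)(y)\,\chi_i(y)\,\dd y,\qquad R=\omega P_h-G,
\]
where $\dd y$ in the $i$th term is the Lebesgue measure of the $i$th chart. The measures $G(x,\cdot)$ are in $\MM^\ell_{L'}$. By the definition of $\varphi_r$, by \eqref{onestep} and by Lemma \ref{approx},
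\[
\|G\|\le1,\qquad\sup_x|G(x,\cdot)|_{L',\ell}\le Cr^{-d-\ell},\qquad\|R\|\le C(h+\eta^\delta)\le C\eta^\delta .
\]
Since $P_h-R=G+(1-\omega)P_h$, the identity $P_h^n-R^n=\sum_{k<n}R^k(P_h-R)P_h^{n-1-k}$ reads
\begin{equation}\label{telescope}
P_{nh}=R^n+\sum_{k=0}^{n-1}R^kGP_{(n-1-k)h}+\sum_{k=0}^{n-1}R^k(1-\omega)P_{(n-k)h}.
\end{equation}
Put $\nu=P_{t-nh}(x_0,\cdot)$, so that $P_t(x_0,\cdot)=\nu P_{nh}$, and let
\[
\nu_\eta=\sum_{k=0}^{n-1}\nu R^kG\,S_{(n-1-k)h}.
\]
The measures $\nu R^k$ have bounded total variation, so $|\nu R^kG|_{L',\ell}\le Cr^{-d-\ell}$. Lemma \ref{global} then gives $|\nu_\eta|_{K,\ell}\le Cr^{-d-\ell}$, which is the second estimate. Finally, by \eqref{telescope}, Lemma \ref{global} and \eqref{outside},
\[
\|\nu P_{nh}-\nu_\eta\|_K\le\|R\|^n+Ch^n\le C\eta^{\delta n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Existence, uniqueness and absolute continuity have been proved. What remains is an elementary case of the interpolation principle of \cite{BC17}. It suffices to work in the ball $B_2$ of a chart, and with the Lebesgue measure of this chart. Fix $j\ge0$, and apply Lemma \ref{iterate} with $K=\overline B_3$, $\ell=j+1$, and $n$ so large that
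\[
\delta n\ge(A+1)(d+j)+1 .
\]
Write $t_1=t\wedge1$. For $k\ge0$ let $u_k$ be the density of $\chi\nu_{2^{-k}}$, and put $v_k=u_k-u_{k-1}$, with $u_{-1}=0$. The series $\sum v_k$ converges in $L^1$ to the density of $\chi P_t(x_0,\cdot)$, and
\[
\|v_k\|_{L^1}\le C2^{-k\delta n},\qquad\|D^{j+1}v_k\|_\infty\le C2^{kA}t_1^{-(d+j+1)/\alpha}.
\]
For any $r>0$, the decomposition $D^jv_k=(D^j\varphi_r)*v_k+(D^jv_k-\varphi_r*D^jv_k)$ gives
\[
\|D^jv_k\|_\infty\le C\bigl(r^{-d-j}\|v_k\|_{L^1}+r\|D^{j+1}v_k\|_\infty\bigr).
\]
With $r=2^{-k(A+1)}t_1^{1/\alpha}$, we obtain
\[
\|D^jv_k\|_\infty\le C2^{-k}\,t_1^{-(d+j)/\alpha}.
\]
The functions $v_k$ are all supported in $B_3$, so $\sum v_k$ converges in $C^j$, and the derivatives of order $j$ of its sum are bounded by $Ct_1^{-(d+j)/\alpha}$, uniformly in $x_0$. Since $\chi=1$ on $B_2$ and $j$ is arbitrary, the density is $C^\infty$ and satisfies \eqref{djp}.
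\end{proof}

\begin{thebibliography}{99}

\bibitem{BC17} Bally, V. and Caramellino, L. (2017). Convergence and regularity of probability laws by using an interpolation method. \emph{Ann. Probab.} \textbf{45} 1110--1159.

\bibitem{BC19} Bally, V. and Caramellino, L. (2019). Transfer of regularity for Markov semigroups. arXiv:1905.06051.

\bibitem{Bi83} Bismut, J.-M. (1983). Calcul des variations stochastique et processus de sauts. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{63} 147--235.

\bibitem{DF13} Debussche, A. and Fournier, N. (2013). Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} \textbf{264} 1757--1778.

\bibitem{DR14} Debussche, A. and Romito, M. (2014). Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} \textbf{158} 575--596.

\bibitem{FP10} Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} \textbf{16} 343--360.

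\bibitem{FK85} Fujiwara, T. and Kunita, H. (1985). Stochastic differential equations of jump type and L\'evy processes in diffeomorphisms group. \emph{J. Math. Kyoto Univ.} \textbf{25} 71--106.

\bibitem{KK18} Knopova, V. and Kulik, A. (2018). Parametrix construction of the transition probability density of the solution to an SDE driven by $\alpha$-stable noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} 100--140.

\bibitem{K04} Kunita, H. (2004). Stochastic differential equations based on L\'evy processes and stochastic flows of diffeomorphisms. In \emph{Real and Stochastic Analysis} 305--373. Boston: Birkh\"auser.

\bibitem{K19} Kunita, H. (2019). \emph{Stochastic Flows and Jump-Diffusions}. Singapore: Springer.

\bibitem{P96} Picard, J. (1996). On the existence of smooth densities for jump processes. \emph{Probab. Theory Related Fields} \textbf{105} 481--511.

\bibitem{P97} Picard, J. (1997). Density in small time at accessible points for jump processes. \emph{Stochastic Process. Appl.} \textbf{67} 251--279.

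\bibitem{PS00} Picard, J. and Savona, C. (2000). Smoothness of harmonic functions for processes with jumps. \emph{Stochastic Process. Appl.} \textbf{87} 69--91.

\bibitem{PS13} Picard, J. and Savona, C. (2013). Smoothness of the law of manifold-valued Markov processes with jumps. \emph{Bernoulli} \textbf{19} 1880--1919. arXiv:1106.4721.

\bibitem{R18} Romito, M. (2017). A simple method for the existence of a density for stochastic evolutions with rough coefficients. arXiv:1707.05042.

\bibitem{SSW12} Schilling, R.L., Sztonyk, P. and Wang, J. (2012). Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli} \textbf{18} 1128--1149.

\end{thebibliography}

\end{document}
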